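\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\dd}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ww}{\omega}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\cliff}{\operatorname{Cliff}}
\newcommand{\cay}{\operatorname{Q}}

\newtheorem{coro}{Corollary}[section]
\newtheorem{lema}[coro]{Lemma}
\newtheorem{teo}[coro]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[coro]{Definition}
\newtheorem{exem}[coro]{Example}
\newtheorem{rem}[coro]{Remark}

\begin{document}

\title[Gonality and Varieties Containing Canonical Models]{On Gonality and the Degree of Varieties Containing Canonical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14H20, 14H45, 14H51, 14N25}

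\keywords{non-Gorenstein curve, canonical model, gonality, scrolls, varieties of low degree}

\begin{abstract}
Let $C$ be an integral projective curve of genus $g\geq 2$ and gonality $d$, over an algebraically closed field of any characteristic. The smallest rational normal scroll through its canonical model $C'$ is known to have dimension $d-1$. We show that this scroll is extremal among all varieties: every irreducible $X\supset C'$ satisfies $\deg X+2\dim X\geq g+d-1$. The only exceptions are three Veronese varieties, and we determine the curves, singular or not, for which they occur. Rational monomial curves attain the bound in every dimension from $1$ to $d-1$.
\end{abstract}

\maketitle

\section*{Introduction}

By the work of Enriques and Babbage \cite{En,B}, a smooth canonical curve of genus at least $4$ lies on a surface of minimal degree exactly when it is trigonal or a plane quintic. The surface is a rational normal scroll in the first case and the Veronese surface in the second.

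One way to extend this result is to keep the scroll and let the curve vary. Higher gonality is treated by Schreyer in \cite{Sc}, and trigonal Gorenstein curves by Rosa and St\"ohr in \cite{RS}. For an arbitrary integral curve $C$ of genus $g$, the canonical curve is replaced by Rosenlicht's \emph{canonical model} $C'\subset\pp^{g-1}$ \cite{R,KM}, and gonality is computed with torsion free sheaves. Building on \cite{LMM}, Lara, Martins and Souza proved in \cite[Thm.~4.3]{LMS} that a rational monomial curve has gonality $d$ if and only if the smallest scroll through $C'$ has dimension $d-1$. As reported in \cite[Sec.~3]{FGMS}, Kleiman and Martins have since obtained this equivalence for all integral curves \cite[Thm.~5.2]{KM2}.

Another way is to drop the requirement that the ambient variety have minimal degree. For smooth curves on surfaces, this was taken up by Ciliberto and Harris \cite{CH}. Ballico, Casnati and Notari \cite{BCN} and Casnati \cite{C1,C2} then described the smooth canonical curves on surfaces of degree $g-1$, $g$ and $g+1$. In each of these cases the gonality turns out to be small.

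Here both restrictions are removed. We prove in Theorem \ref{thmmain} that, if $C$ is any integral curve of gonality $d$, and $X\subset\pp^{g-1}$ is any irreducible variety containing $C'$, then
\begin{equation}
\label{equmain}
\deg X+2\dim X\ \geq\ g+d-1,
\end{equation}
with three exceptions. A scroll has degree $g-\dim X$, so for scrolls (\ref{equmain}) reads $\dim X\geq d-1$, which is the result quoted above. In general, it says that a variety of dimension $d-1-i$ through $C'$ exceeds the minimal degree by at least $i$. The exceptions are the Veronese varieties $v_2(\pp^2)$, $v_3(\pp^2)$ and $v_2(\pp^3)$. They occur for plane quintics, plane sextics, complete intersections of two cubics, and two families of non-Gorenstein curves, which we call \emph{pinched} plane quartics and quintics. The bound is sharp for every $d$ and every dimension up to $d-1$. Sharpness refers to the class of integral curves: for smooth curves on the particular surfaces above, the descriptions in \cite{BCN,C1,C2} are finer.

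Section 2 deals with $X$ alone. We enlarge $X$ as far as possible without increasing $\deg X+2\dim X$, and show in Theorem \ref{thmmax} that the outcome is a scroll or belongs to a short list. Projections reduce the problem to smooth varieties of degree at most twice the codimension. Over $\mathbb{C}$ these were classified by Ionescu \cite{Io} by means of the adjunction map. We use the same map, but further projections take the place of the contraction theorems, so that the argument works in every characteristic.

Section 3 supplies the pencils needed to handle that list. Theorem \ref{thmnet} classifies the curves with a net having no double point, and Theorem \ref{thmweb} treats canonical models on cones over $v_2(\pp^3)$. For smooth curves, both statements belong to the study of Clifford dimension in \cite{Ma,ELMS}, from which we borrow the use of Cayley's quadrisecant formula. The difficulty here is that $C$ need not be smoothable and the sheaves need not be invertible. The main theorem is proved in Section 4.

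\section{Preliminaries}

We work over an algebraically closed field $k$ of arbitrary characteristic. A \emph{variety} is an integral projective scheme, a \emph{curve} is a variety of dimension one, and \emph{genus} means arithmetic genus.

\subsection{Sheaves and Gonality}

Let $C$ be a curve of genus $g$ with structure sheaf $\oo$. By a \emph{sheaf} on $C$ we mean a torsion free sheaf of rank $1$, viewed inside the constant sheaf $k(C)$. Thus we may form sums, products and quotients $\ff:\mathcal{G}=\mathcal{H}om(\mathcal{G},\ff)$. A nonzero finite dimensional space $U\subset k(C)$ generates a sheaf $U\oo$. We set $\deg\ff:=\chi(\ff)-\chi(\oo)$.

Fix an embedding of the dualizing sheaf $\ww$ in $k(C)$, which we are free to multiply by a nonzero function. Set $V:=H^0(\ww)$ and $\ff^\vee:=\ww:\ff$. By duality,
$$
\ff^{\vee\vee}=\ff,\qquad h^i(\ff^\vee)=h^{1-i}(\ff),\qquad \deg\ff^\vee=2g-2-\deg\ff.
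$$
In particular, for nonzero subspaces $U,U'\subset k(C)$,
\begin{equation}
\label{equmat}
UU'\subset V\quad\Longrightarrow\quad h^0(U\oo)\geq\dim U\ \ \text{and}\ \ h^1(U\oo)\geq\dim U'.
\end{equation}

The \emph{gonality} $\gon(C)$ is the least degree of a sheaf with $h^0\geq 2$. It is convenient to work with
$$
\sigma(C):=g+1-\gon(C).
$$
If $h^0(\ff)\geq2$, then subtracting $h^0(\ff)-2$ general points leaves $h^1$ unchanged, and gives a sheaf of degree $g+1-h^1(\ff)$ with two sections. Moreover, after rescaling, $\ff$ contains $\oo+x\oo$ for some $x\notin k$, and $h^1(\oo+x\oo)=\dim(V\cap x^{-1}V)$. Therefore
\begin{equation}
\label{equsig}
\sigma(C)=\max_{h^0(\ff)\geq 2}h^1(\ff)=\max_{x\notin k}\dim(V\cap x^{-1}V)=2g-\min_{x\notin k}\dim(V+xV).
\end{equation}
So $\sigma(C)\geq0$, and $\sigma(C)\geq1$ if $g\geq2$. A \emph{pencil} of $\ff$ is a two-dimensional subspace $W\subset H^0(\ff)$. We set $b(W):=\len(\ff/W\oo)$, so that
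\begin{equation}
\label{equbas}
\gon(C)\leq\deg\ff-b(W).
\end{equation}

A \emph{partial normalization} is a birational morphism of curves $\Gamma\to C$. In this case $\ww_\Gamma=\ww:\oo_\Gamma\subset\ww$, hence $\sigma(\Gamma)\leq\sigma(C)$ by (\ref{equsig}). In the opposite direction, one may \emph{pinch} a curve $\Gamma$ along a nonempty finite subscheme $\zeta$, that is, collapse $\zeta$ to one point with local ring $k+\mathcal{I}_\zeta$. This raises the genus by $\len(\zeta)-1$.

\begin{defi}
A \emph{pinched plane curve of degree $m$} is the curve obtained by pinching an integral plane curve of degree $m\geq 2$ along its scheme-theoretic intersection with a line. Its genus is $\binom{m}{2}$.
\end{defi}

\subsection{Scrolls and the Canonical Model}

Let $X\subset\pp^N$ be a nondegenerate variety of dimension $n\geq1$, codimension $c$ and degree $e$. Recall that $e\geq c+1$, and set
$$
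\tau(X):=2c+2-e=2(N+1)-(e+2n).
$$
A cone over $X$ has the same $\tau$ as $X$. Let $V_X\subset k(X)$ be the space of linear forms, divided by a fixed one.

A \emph{scroll} of degree $f$ is the locus where a $1$-generic $2\times f$ matrix of linear forms has rank at most $1$ (see \cite{Ei,EH}). Here $1$-generic means that no zero entry can be produced by row and column operations. Cones are allowed, and $\pp^N$ is the scroll of degree $1$. A scroll of degree $f$ has codimension $f-1$, so it has $\tau=f$. Taking for $x$ the ratio of the two rows, we see that $X$ lies on a scroll of degree $f$ if and only if
\begin{equation}
\label{equscr}
\dim(V_X\cap x^{-1}V_X)\geq f\quad\text{for some } x\in k(X)\setminus k.
\end{equation}

For $g\geq2$, the \emph{canonical model} $C'\subset\pp^{g-1}$ is the image of the normalization of $C$ under the morphism defined by $V$. It is nondegenerate, and $V_{C'}$ is a multiple of $V$. If $V\cap x^{-1}V\neq0$, then $x\in k(C')$. So (\ref{equsig}) and (\ref{equscr}) give the known result mentioned in the Introduction.

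\begin{lema}[{\cite{LMS,KM2}}]
\label{lemscr}
The largest degree of a scroll containing $C'$ is $\sigma(C)$. Equivalently, the smallest dimension of such a scroll is $\gon(C)-1$.
\end{lema}

\subsection{Varieties of Low Degree}
\label{seclow}

We use two classifications. First, a variety with $e=c+1$ is a scroll, a quadric, or a cone (with possibly empty vertex) over $v_2(\pp^2)\subset\pp^5$ \cite{EH}.

Second, call $X$ a \emph{del Pezzo manifold} if it is smooth and arithmetically Cohen--Macaulay, with $n\geq2$ and $e=c+2$. By Fujita's theorem (\cite[(8.11)]{Fu2}, and \cite{Fu1} in positive characteristic), a del Pezzo manifold with $e\geq6$ is one of the following:
\begin{itemize}
\item[(a)] an anticanonically embedded del Pezzo surface;
\item[(b)] the Segre variety $\pp^1\times\pp^1\times\pp^1\subset\pp^7$;
\item[(c)] the Segre variety $\pp^2\times\pp^2\subset\pp^8$, or a smooth hyperplane section of it;
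\item[(d)] the image $X_7\subset\pp^8$ of $\pp^3$ under the quadrics through a point;
\item[(e)] $v_2(\pp^3)\subset\pp^9$.
\end{itemize}

\subsection{Smoothable Curves}
\label{secsmo}

Call a pair $(C,\ff)$ \emph{smoothable} if it is a flat limit of smooth curves with invertible sheaves. This is a closed condition in flat families. If every point of $C$ has embedding dimension at most $3$, then $C$ is smoothable (\cite{Sp}, \cite[\S 29]{H2}), and hence so is $(C,\ff)$ for every invertible $\ff$. If the singularities of $C$ are planar, then every sheaf is a limit of invertible ones \cite{AIK}, so every pair $(C,\ff)$ is smoothable.

Cayley's number of quadrisecants of a space curve of degree $\delta$ and genus $\gamma$ is
$$
\cay(\delta,\gamma):=\frac{(\delta-2)(\delta-3)^2(\delta-4)}{12}-\frac{\gamma(\delta^2-7\delta+13-\gamma)}{2}.
$$

\begin{lema}
\label{lemsmo}
Let $C$ be a curve of genus $g$.
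\begin{itemize}
\item[(I)] If $C$ is smoothable, then $\sigma(C)\geq\lfloor g/2\rfloor$.
\item[(II)] Let $(C,\ff)$ be smoothable, and let $U\subset H^0(\ff)$ have dimension $4$. If $b(W)\leq3$ for every pencil $W\subset U$, then $\cay(\deg\ff,g)=0$.
\end{itemize}
\end{lema}

\begin{proof}
Item (I) is known (see \cite[Sec.~3]{FGMS}). It holds for smooth curves by \cite{KL}, and passes to the limit by semicontinuity and the properness of the compactified Picard scheme \cite{AK}.

To prove (II), let $\mathcal{E}$ be the tautological bundle of rank $4$ on the Quot scheme of quotients of $\ff$ of length $4$. By hypothesis, $U\otimes\oo\to\mathcal{E}$ has rank at least $3$ everywhere. So, by Porteous' formula \cite[Thm.~14.4]{Ft}, the class $c_2(\mathcal{E})^2-c_1(\mathcal{E})c_3(\mathcal{E})$ has degree zero on every $4$-cycle. For a smooth curve with an invertible sheaf of degree $\deg\ff$, the Quot scheme is the fourth symmetric product. On it the class has degree $\cay(\deg\ff,g)$ \cite[Ch.~VIII, \S4]{ACGH}; this computation involves no sections, and holds in positive characteristic by lifting. Specializing the fundamental cycle of the symmetric product in the relative Quot scheme of a smoothing, we get (II).
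\end{proof}

\section{Varieties on Scrolls via Projections}

In this section $X\subset\pp^N$ is a nondegenerate variety with invariants $n,c,e$ as above, and $H$ is its hyperplane class.

\begin{defi}
We call $X$ \emph{maximal} if $\tau(X_1)<\tau(X)$ for every variety $X_1$ with $X\subsetneq X_1\subset\pp^N$.
\end{defi}

Every $X$ lies on a maximal variety $X_1$ with $\tau(X_1)\geq\tau(X)$: take $X_1$ of largest dimension subject to this inequality. Since $\tau(\pp^N)=1$, a maximal $X\neq\pp^N$ has $\tau(X)\geq2$, that is, $e\leq2c$.

\begin{lema}
\label{lemmax}
Let $X$ be maximal.
\begin{itemize}
\item[(I)] Let $\Lambda\subsetneq\pp^N$ be a linear space of dimension $j-1\geq0$, and let $E$ be the exceptional divisor of the blowup of $X$ along the scheme $X\cap\Lambda$. Then $e_\Lambda:=(H-E)^n$ cannot satisfy $0<e_\Lambda\leq e-2j$.
\item[(II)] If $\dim(V_X+xV_X)\leq e+2n$ for some $x\in k(X)\setminus k$, then $X$ is a scroll.
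\item[(III)] If $X$ is smooth and linearly normal, and contains a prime divisor $D$ with $h^0(D)\geq2$ and $\deg D\leq e-c$, then $X$ is a scroll.
\end{itemize}
\end{lema}

\begin{proof}
If $e_\Lambda>0$, the projection of $X$ from $\Lambda$ has dimension $n$ and degree at most $e_\Lambda$. The cone over it with vertex $\Lambda$ strictly contains $X$, and has $\tau\geq2(c-j)+2-e_\Lambda$. This proves (I).

In (II) we have $\dim(V_X\cap x^{-1}V_X)\geq\tau(X)$. So $X$ lies on a scroll of degree $\tau(X)$, and equals it by maximality.

In (III), the span of $D$ has dimension at most $\deg D+n-2$. Hence
$$
h^0(H-D)\geq c+2-\deg D\geq\tau(X).
$$
Taking for $x$ the ratio of two sections of $D$, we conclude as in (II).
\end{proof}

The divisors to which we apply this lemma come from ruled surfaces. The computation below is of the kind used in \cite{H1}.

\begin{lema}
\label{lemrul}
Let $Z\not\cong\pp^2$ be a smooth surface, and let $H$ be an ample divisor with $-K_ZH\geq4$. Set $q:=h^1(\oo_Z)$ and $2\pi-2:=H(H+K_Z)$. Then there is a morphism from $Z$ onto a smooth curve $B$ of genus $q$, with general fiber $G\cong\pp^1$, such that
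$$
(q+1)\,HG\leq\pi+1.
$$
\end{lema}

\begin{proof}
The plurigenera of $Z$ vanish, so $Z$ is birationally ruled \cite{Bd}. As $Z\not\cong\pp^2$, it has a \emph{ruling}, that is, a morphism onto a smooth curve $B$ with general fiber $G\cong\pp^1$. The genus of $B$ is $q$. Choose the ruling so that $\ell:=HG$ is minimal.

Since $-K_ZG=2$, the $(-1)$-curves of a singular fiber have total multiplicity at least $2$, and one of them has degree at most $\ell/2$. Contracting such curves successively, we reach a $\pp^1$-bundle $Z_0\to B$. Write $H=H_0-\sum m_iE_i$, where $H_0$ is ample on $Z_0$, the $E_i$ are the total exceptional divisors, and $1\leq m_i\leq\ell/2$. Numerically $H_0\equiv-\frac{\ell}{2}K_{Z_0/B}+yG$ for some $y\in\mathbb{Q}$. Using $K_{Z_0/B}^2=0$ we get
\begin{gather*}
4\leq-K_ZH=2y-2\ell(q-1)-\sum m_i,\\
\Theta:=2(\pi+1)-2(q+1)\ell=(\ell-1)(2y-4)-\sum m_i(m_i-1).
\end{gather*}
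We must show that $\Theta\geq0$. This is clear if $\ell=1$. It is also clear if $q\geq1$, since then $\sum m_i\leq2y-4$.

So let $q=0$ and $\ell\geq2$. Then
$$
\Theta\geq(\ell-1)(2y-4)-(\ell/2-1)(2y+2\ell-4)=\ell(y-\ell),
$$
and we may assume $y<\ell$. Write $Z_0=\mathbb{F}_a$. A minimal section has degree $y-a\ell/2>0$, so $a\leq1$. If $a=0$, the other ruling would have degree $y<\ell$. Hence $a=1$.

Contracting the minimal section gives a morphism $Z\to\pp^2$, for which
$$
H=\delta L-\sum_{i\geq0}m_iE_i,\qquad m_0=y-\ell/2\geq1,\qquad\delta=\ell+m_0>3m_0,
$$
where $L$ is the class of a line. The lines through a blown up point of $\pp^2$ of multiplicity $m_i$ give a ruling of degree $\delta-m_i$, so $m_i\leq m_0$ by minimality. The same bound then holds for the infinitely near points, because $H$ is ample. As $\sum_{i\geq0}m_i\leq3\delta-4$, we obtain
$$
\Theta\geq(\delta-1)(\delta-2)-(m_0-1)(3\delta-4)+2-2(\delta-m_0)=(\delta-2)(\delta-3m_0)>0,
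$$
as required.
\end{proof}

We can now describe the maximal varieties.

\begin{teo}
\label{thmmax}
Let $X$ be a maximal variety which is not a scroll. Then:
\begin{itemize}
\item[(I)] $X$ is a cone, with possibly empty vertex, over a smooth variety $X_0$;
\item[(II)] the linearly normal embedding $\widetilde X$ of $X_0$ has dimension at least $2$, and is a quadric, the surface $v_2(\pp^2)$, or a del Pezzo manifold;
\item[(III)] if $\tau(X)\geq4$, then $X_0$ appears in the following table, where ``projected'' means isomorphically projected from one point.
\end{itemize}
\begin{center}
\normalfont
\begin{tabular}{|l|c|}
\hline
$X_0$ & $\tau(X)$\\
\hline
$v_2(\pp^2)\subset\pp^5$ & $4$\\
$\pp^2\times\pp^2\subset\pp^8$, or a smooth hyperplane section & $4$\\
$X_7\subset\pp^8$ & $5$\\
$v_2(\pp^3)\subset\pp^9$ & $6$\\
$v_3(\pp^2)\subset\pp^9$ & $7$\\
$v_2(\pp^3)$ projected to $\pp^8$ & $4$\\
$v_3(\pp^2)$ projected to $\pp^8$ & $5$\\
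\hline
\end{tabular}
\end{center}
\end{teo}

\begin{proof}
Let $p\in X$ be a singular point, of multiplicity $m\geq2$. For $\Lambda=\{p\}$ we have $e_\Lambda=e-m$, so $e_\Lambda=0$ by Lemma \ref{lemmax}.(I). Thus the projection from $p$ is not generically finite, and $X$ is a cone with vertex $p$. Its base is again maximal and not a scroll. So (I) follows by induction, and we may assume $X=X_0$. We prove (II) in five steps.

\smallskip
\noindent\emph{Step 1: $\widetilde X$ is maximal and is not a scroll.}
Let $X$ be the isomorphic projection of a nondegenerate $X^+\subset\pp^{N+1}$ from a point $p$, so that $\tau(X^+)=\tau(X)+2$. Suppose $X_1^+\supsetneq X^+$ has $\tau(X_1^+)\geq\tau(X^+)$, and let $X_1\supset X$ be its projection. If $X_1^+$ is a cone with vertex $p$, then $\tau(X_1)=\tau(X_1^+)>\tau(X)$. Otherwise $\dim X_1>n$ and $\tau(X_1)\geq\tau(X_1^+)-2\geq\tau(X)$. Both contradict the maximality of $X$, so $X^+$ is maximal.

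If $X^+$ were a scroll, then $\dim(V_{X^+}+xV_{X^+})\leq e+2n$ for some $x\notin k$. As $V_X\subset V_{X^+}$, Lemma \ref{lemmax}.(II) would make $X$ a scroll. The claim follows by iteration, and for the rest of the proof of (II) we assume $X=\widetilde X$.

\smallskip
\noindent\emph{Step 2: $n\geq2$, and a general surface section is rational.}
If $X$ is a curve of genus $\pi$, take a general effective divisor $D$ of degree $\pi+1$ and a nonconstant $x\in H^0(D)$. Then $\dim(V_X+xV_X)\leq h^0(H+D)=e+2$, against Lemma \ref{lemmax}.(II). So $n\geq2$.

Let $X=Y_n\supset\dots\supset Y_2=S\supset Y_1=Y$ be successive general hyperplane sections, and let $\pi$ be the genus of $Y$. The curve $Y$ spans $\pp^{c+1}$ and has degree $e\leq2c$, so $\oo_Y(1)$ is nonspecial by Clifford's theorem. Hence $\pi\leq e-c-1$, and
\begin{equation}
\label{equkh}
-K_SH=e-2\pi+2\geq2c+4-e\geq4.
\end{equation}
So $S$ is birationally ruled, over a curve of genus $q=h^1(\oo_S)$.

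Suppose $q\geq1$. By the weak Lefschetz theorem, $X$ and $S$ have the same first Betti number, so the Albanese map of $X$ is not constant. It contracts the ruling of $S$, and $S$ is an intersection of ample divisors, so its image is a curve. Let $f:X\to B$ be its Stein factorization. The general fiber of $f$ is integral, since $B$ is a curve \cite[Ch.~7]{Bd}. By Bertini's theorem, the same holds for $f|_{Y_i}$ when $i\geq2$. Thus $f|_S$ is the unique ruling of $S$, and $B$ has genus $q$.

Take a general effective divisor $D$ of degree $q+1$ on $B$. Then $h^0(Y_i,f^*D)=2$ for $i\geq2$, and $f^*D$ has degree at most $\pi+1$ on $Y$ by Lemma \ref{lemrul}. Restricting successively to the $Y_i$, we find
$$
h^0(X,H+f^*D)\leq2(n-1)+h^0(Y,H+f^*D)\leq2(n-1)+e+2=e+2n.
$$
This again contradicts Lemma \ref{lemmax}.(II). Hence $q=0$.

\smallskip
\noindent\emph{Step 3: $X$ is arithmetically Cohen--Macaulay, with ideal generated by quadrics.}
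The map $H^1(S,(m-1)H)\to H^1(S,mH)$ is surjective for $m\geq1$ and injective for $m\leq0$. As $q=0$, all these groups vanish. For $i\geq3$, induction on $i$ shows that $H^1(Y_i,(m-1)H)\to H^1(Y_i,mH)$ is surjective for all $m$. These groups vanish for $m\ll0$, and so for all $m$.

Therefore the section ring of $Y$ is the quotient of that of $X$ by a regular sequence of linear forms. By (\ref{equkh}) we have $e\geq2\pi+2$, so the section ring of $Y$ is generated in degree one with quadratic relations \cite{SD}. The claim follows, together with the equality $e=c+1+\pi$.

If $\pi\leq1$, then (II) holds by Section \ref{seclow}. So we assume $\pi\geq2$. By Lemma \ref{lemmax}.(III), a contradiction will follow once we find a prime divisor of degree at most $\pi+1$ which moves in a pencil.

\smallskip
\noindent\emph{Step 4: the adjunction map is a morphism onto a curve or a surface.}
Set $A:=K_X+(n-1)H$. For $i\geq2$, the divisor $K_{Y_i}+(i-2)H$ on $Y_i$ has $H^0=0$ by (\ref{equkh}), and $H^1=0$ by Step 3 and duality. So restriction gives an isomorphism $H^0(X,A)\cong H^0(Y,K_Y)$. This holds for any chain of smooth hyperplane sections.

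Such a chain can be chosen through any point $p\in X$. Indeed, suppose every hyperplane through $p$ is tangent to $Y_i$. The dual variety is irreducible, so it consists exactly of these hyperplanes, and every tangent space of $Y_i$ contains $p$. As $Y_i$ is cut out by quadrics, it is then a cone with vertex $p$, which is absurd. Since $K_Y$ is base point free, it follows that $A$ is too. Let $\phi:X\to Z$ be the Stein factorization of the morphism defined by $A$. Then $1\leq\dim Z\leq\pi-1$.

We claim that $\phi$ contracts every line $\Lambda\subset X$. Indeed,
$$
e_\Lambda=e-n+\deg N_{\Lambda/X}=e-3-A\Lambda.
$$
The twisted conormal bundle $N_{X/\pp^N}^*(2)$ is globally generated by Step 3, and has degree $c-2-A\Lambda$ on $\Lambda$. Hence $e_\Lambda\geq e-c-1>0$. By Lemma \ref{lemmax}.(I) we get $e_\Lambda>e-4$, that is, $A\Lambda=0$.

Now suppose $\dim Z\geq3$. Then $n\geq3$, $\pi\geq4$ and $e\geq10$. Moreover, $\phi$ is generically finite on $Y_3$, so no line of $Y_3$ passes through a general point $p\in Y_3$. Let $\Lambda\cong\pp^3$ be the tangent space of $Y_3$ at $p$. In affine coordinates centered at $p$, write each quadric through $X$ as $F_1+F_2$, with $F_i$ homogeneous of degree $i$. Then $F_1$ vanishes on $\Lambda$, so $X\cap\Lambda=Y_3\cap\Lambda$ is the cone defined by the forms $F_2|_\Lambda$. This cone contains no line. Hence it is supported at $p$, and these ternary forms have no common zero in $\pp^2$.

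Let $I\subset\oo_{X,p}$ be the ideal of $X\cap\Lambda$, and let $z=(z_4,\dots,z_n)$ be the linear forms defining $Y_3$. Then $I$ contains $z$ and the elements $F_2=-F_1$. With three general $F_2$, these generate a parameter ideal of colength $8$. On the other hand, $I$ is contained in $(z)+\mm_p^2$, which has multiplicity $8$. So $I$ has multiplicity $8$, and $e_\Lambda=e-8>0$. This contradicts Lemma \ref{lemmax}.(I) with $j=4$. Hence $\dim Z\leq2$.

\smallskip
\noindent\emph{Step 5: construction of the divisor.}
Suppose $\dim Z=1$. Then $Z\cong\pp^1$, and a general fiber $D$ of $\phi$ is integral. The integral curve $G=D\cap S$ has $G^2=0$ and $K_SG=-HG<0$. So $\deg D=HG=2\leq\pi+1$, as desired.

Suppose $\dim Z=2$. We first show that $S\to Z$ is birational, which is clear if $n=2$. For $n\geq3$, a general fiber $\Phi$ of $\phi$ is a local complete intersection of dimension $n-2$, with $H^0(\oo_\Phi)=k$ and $\ww_\Phi(n-1)\cong\oo_\Phi$. Let $\Psi$ be an irreducible component of $\Phi$, with the reduced structure. The trace of a general, hence separable, projection $\Psi\to\pp^{n-2}$ is a nonzero section of
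$$
\ww_\Psi(n-1)=\mathcal{H}om(\oo_\Psi,\oo_\Phi).
$$
So the ideal of $\Psi$ in $\Phi$ kills a nonzero constant, and $\Phi=\Psi$ is integral. A general curve section of $\Phi$ is then integral with dualizing sheaf $\oo(-2)$, so it is a line. Thus $\deg\Phi=1$, and $S\to Z$ is birational.

A curve $E$ contracted by $S\to Z$ has $E^2<0$ and $K_SE=-HE<0$, so it is a $(-1)$-curve of degree $1$. These curves are pairwise disjoint by the Hodge index theorem. Hence $Z$ is smooth. The image $H_Z$ of $H|_S$ is ample, and satisfies $-K_ZH_Z\geq4$ and $H_Z(H_Z+K_Z)=2\pi-2$.

If $Z\not\cong\pp^2$, let $G$ be a general fiber of the ruling of Lemma \ref{lemrul}. If $Z\cong\pp^2$, let $G$ be a general line; here $\delta:=H_ZG\geq4$ because $\pi\geq2$, so $\delta\leq\binom{\delta-1}{2}+1$. In both cases $H_ZG\leq\pi+1$. The general fiber of $\phi$ is integral, and $G$ avoids the finitely many points to which a divisor is contracted. So $D=\phi^*G$ is a prime divisor. It moves in a pencil and has degree $H_ZG$. This completes the proof of (II).

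\smallskip
To prove (III), note that $\tau(X)=\tau(\widetilde X)-2j$ if $X_0$ is obtained from $\widetilde X$ by $j$ projections from points. A quadric has $\tau=2$, the surface $v_2(\pp^2)$ has $\tau=4$, and a del Pezzo manifold has $\tau=e-2$. So only del Pezzo manifolds with $e\geq6$ matter. The del Pezzo surfaces other than $v_3(\pp^2)$, and the threefold $\pp^1\times\pp^1\times\pp^1$, carry a pencil of prime divisors of degree $2$. They are not maximal, by Lemma \ref{lemmax}.(III), so Step 1 excludes them. The remaining varieties of Section \ref{seclow} give the table.
\end{proof}

\section{Pencils via Singularities and Plane or Space Models}

We return to a curve $C$ of genus $g$, and look for lower bounds on $\sigma(C)$. The first two come from partial normalizations.

\begin{lema}
\label{lemnor}
Let $\Gamma\to C$ be a partial normalization.
\begin{itemize}
\item[(I)] If $\Gamma$ is the blowup of a point of multiplicity $m$, then $\sigma(C)\geq\sigma(\Gamma)+m-2$.
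\item[(II)] If $\mathcal{M}:=\ww\oo_\Gamma$ is invertible on $\Gamma$, then $\sigma(C)\geq\sigma(\Gamma)+2g-2-\deg\mathcal{M}$.
\end{itemize}
\end{lema}

\begin{proof}
Let $\aaa=\oo_\Gamma+x\oo_\Gamma$ compute the gonality of $\Gamma$.

To prove (I), let $\mm$ be the ideal sheaf of the point. Then $\mm\oo_\Gamma=\oo_\Gamma(-D)$ for a Cartier divisor $D$ of degree $m$, and $\ww_\Gamma(D)=\ww:\mm\oo_\Gamma\subset\mm^\vee$. As $h^0(\mm^\vee)=h^1(\mm)=g$, we have $H^0(\mm^\vee)=V$. So $V\cap x^{-1}V$ contains $H^0(\ww_\Gamma(D):\aaa)$. By Riemann--Roch, this space has dimension at least $\sigma(\Gamma)+m-2$.

To prove (II), note that $V+xV\subset H^0(\mathcal{M}\aaa)$. The dual of $H^1(\mathcal{M}\aaa)$ is $\operatorname{Hom}(\mathcal{M}\aaa,\ww_\Gamma)$. It is contained in $\operatorname{Hom}(\ww+x\ww,\ww)$, which is zero because $\operatorname{Hom}(\ww,\ww)=k$. Hence $\dim(V+xV)\leq\deg\mathcal{M}+2-\sigma(\Gamma)$, and (\ref{equsig}) applies.
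\end{proof}

\begin{lema}
\label{lemlow}
We have $\sigma(C)\geq2$ if $g\geq4$, $\sigma(C)\geq3$ if $g\geq6$, and $\sigma(C)\geq4$ if $g\geq9$.
\end{lema}

\begin{proof}
By Lemma \ref{lemsmo}.(I), we may assume that some $P\in C$ has embedding dimension $\epsilon\geq4$. Let $m$ be its multiplicity and $\mm$ its maximal ideal. Let $\Gamma$ be the blowup of $P$, let $\gamma$ be its genus, and let $B$ be its semilocal ring over $P$. Choose $w\in\mm$ with $\mm B=wB$, and set $J:=w^{-1}\mm$. Then $B=\bigcup J^i$, and
$$
\dim J/\oo_P=m-1,\qquad\dim J^2/J=m-\epsilon.
$$
In particular $m\geq4$. Lemma \ref{lemnor}.(I) now gives the first assertion, and all three if $m\geq6$.

If $m=4$, then $B=J$ and $\gamma=g-3$. So $\sigma(\Gamma)\geq1$ if $g\geq6$, and $\sigma(\Gamma)\geq2$ if $g\geq9$ by the first assertion. Lemma \ref{lemnor}.(I) applies again.

If $m=5$, then $\sigma(C)\geq\sigma(\Gamma)+3$, and it suffices to show that $\gamma\geq g-7$. Since $\dim J^2/J\leq1$, we have $J^2=J+\oo_Puv$ for some $u,v\in J$, and $\mm J^2\subset J$. By induction, $J^{i+1}=J^i+\oo_Pu^iv$ and $\mm J^{i+1}\subset J^i$. So $\dim J^{i+1}/J^i\leq1$ for $i\geq1$. The images of the $J^i$ in the five-dimensional algebra $B/\mm B$ increase strictly until they fill it. Hence $J^4=B$ by Nakayama's lemma, and $g-\gamma\leq4+3$.
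\end{proof}

A net on a smooth curve either embeds it in the plane, or yields a pencil of degree two less by projection from a singular point of the image. For integral curves there is exactly one more possibility.

\begin{teo}
\label{thmnet}
Let $\ff$ be a sheaf on $C$ with $h^0(\ff)\geq3$ and $h^1(\ff)\geq\sigma(C)$. Then, for some $\delta$, the curve $C$ is a plane curve of degree $\delta$ or a pinched plane curve of degree $\delta-1$, and
$$
g=\binom{\delta-1}{2},\qquad\sigma(C)=h^1(\ff)=\binom{\delta-2}{2}.
$$
\end{teo}

\begin{proof}
By (\ref{equsig}), $h^1(\ff)=\sigma(C)$. After subtracting general points, we may assume that $U:=H^0(\ff)$ has dimension $3$. Then $\delta:=\deg\ff=\gon(C)+1$. So $b(W)\leq1$ for every pencil $W\subset U$, by (\ref{equbas}). It follows that $U$ maps onto every quotient of $\ff$ of length $2$. In particular, $U$ generates $\ff$. If $\ff$ is invertible, then $U$ embeds $C$ as a plane curve of degree $\delta$.

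Assume now that $\ff$ is not invertible at $P$, and let $\mm$ be the ideal of $P$. If $\ff_P$ needed three generators, a pencil vanishing at a smooth point would have $b\geq2$. So $\dim\ff/\mm\ff=2$, and we may rescale so that $U\cap\mm\ff_P$ is spanned by $1$. No pencil containing $1$ generates $\ff_P$. Hence $1$ generates $\ff$ at every other point, for otherwise some such pencil would fail to generate at two points.

Thus $M:=\ff/\oo$ is an $\oo_P$-module of length $\delta$, minimally generated by the two-dimensional space $U/k$. For each nonzero $u\in U/k$, the submodule $\oo_Pu$ has colength $1$. Comparing lengths, we get
\begin{equation}
\label{equmm}
\mm u=\mm M.
\end{equation}

We claim that $\mm^2M=0$. Let $u$ vary in the projective line of one-dimensional subspaces of $U/k$. By (\ref{equmm}), multiplication by $u$ gives a surjection of vector bundles
$$
(\mm/\operatorname{Ann}M)\otimes\oo_{\pp^1}\longrightarrow\mathcal{B}:=\mm M\otimes\oo_{\pp^1}(1).
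$$
Its kernel is an ideal, so $\mathcal{B}$ inherits a multiplication $\mathcal{B}\otimes\mathcal{B}\to\mathcal{B}$. This is a map from a sum of copies of $\oo_{\pp^1}(2)$ to a sum of copies of $\oo_{\pp^1}(1)$, so it is zero. Hence $\mm^2u=0$ for every $u$, which proves the claim.

So $\mm^2\ff\subset\oo$. As $\mm$ is not invertible, in fact $\mm^2\ff\subset\mm$. Let $\Gamma$ be the partial normalization with $\oo_\Gamma=\mm:\mm$. Then $\mm\ff$ is an ideal of $\oo_\Gamma$ containing $1$, so $\mm\ff=\oo_\Gamma$. Therefore $\mm=\oo_\Gamma(-D)$ for a Cartier divisor $D$, and $\ff\oo_\Gamma=\oo_\Gamma(D)$. The curve $C$ is obtained by pinching $\Gamma$ along $D$, and $\deg D=\dim\mm M+1=\delta-1$.

It remains to see that $U$ embeds $\Gamma$ in $\pp^2$. It embeds $\Gamma\setminus D=C\setminus\{P\}$, and the section $1$, whose divisor is $D$, separates this set from $D$. A pencil $W$ vanishing at a point of $D$ has the form $\langle1,u\rangle$. By (\ref{equmm}), over $P$ we have $\oo_\Gamma=\mm\ff=k+\mm+\mm u$. So
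$$
\oo_\Gamma(D)/W\oo_\Gamma\cong\oo_\Gamma/(\mm+\mm u)
$$
has length at most $1$, as needed. Thus $\Gamma$ is a plane curve of degree $\delta-1$, and $D$ is a line section.

In both cases $g=\binom{\delta-1}{2}$, and so $\sigma(C)=g+2-\delta=\binom{\delta-2}{2}$.
\end{proof}

Neither $4$ nor $5$ has the form $\binom{\delta-2}{2}$, so we obtain the following.

\begin{coro}
\label{cornet}
Let $s\in\{4,5\}$. If $C$ carries a sheaf with $h^0\geq3$ and $h^1\geq s$, then $\sigma(C)\geq s+1$.
\end{coro}

\begin{rem}
Nonplanar curves of Clifford dimension $2$ were found in \cite{FGMS}. Theorem \ref{thmnet} shows that every such curve is a pinched plane curve.
\end{rem}

Next we treat canonical models on cones over $v_2(\pp^3)$. Here no pinched curves appear.

\begin{teo}
\label{thmweb}
Let $U\subset k(C)$ be a subspace with $\dim U=4$, $\dim U^2=10$ and $U^2\subset V$. If $\sigma(C)\leq5$, then $g=10$, and $U$ embeds $C$ in $\pp^3$ as a complete intersection of two cubics.
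\end{teo}

\begin{proof}
Note that $g\geq10$, and set $\ff:=U\oo$. By (\ref{equmat}), and by Corollary \ref{cornet} applied to $\ff$ and $\ff^\vee$, we have $h^0(\ff)=h^1(\ff)=4$. So $\deg\ff=g-1$, and the inclusion $\ff\subset\ff^\vee$ is an equality. As $\gon(C)\geq g-4$, (\ref{equbas}) gives
\begin{equation}
\label{equb3}
b(W)\leq3\quad\text{for every pencil } W\subset U.
\end{equation}
Note also that $(\ff^2)^\vee=\ff^\vee:\ff=\ff:\ff$.

\smallskip
\noindent\emph{Case 1: $\ff:\ff=\oo$.} Then $\ww=\ff^2$. Let $\Gamma\subset C\times\pp^3$ be the closure of the graph of the map given by $U$, that is, the blowup of $C$ along $\ff$. Let $\gamma$ be its genus, and let $\delta$ be the degree of the invertible sheaf $\dd:=\ff\oo_\Gamma$. Rescale so that $1\in U$ generates $\dd$ over all singular points of $C$. Setting $t:=g-1-\delta$, we have
$$
t=\sum_{P\ \mathrm{singular}}\dim\ff_P/\oo_P,\qquad2t=\sum_{P\ \mathrm{singular}}\dim\ww_P/\oo_P.
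$$

The map $\Gamma\to\pp^3$ is an embedding. Otherwise it contracts a subscheme $\zeta$ of length $2$, which then embeds in $C$. So $\ff\to\dd|_\zeta$ is surjective, and its kernel has degree $g-3$ and $h^0\geq3$. The kernel thus has $h^1\geq5$, against Corollary \ref{cornet}.

In particular $\Gamma$ is smoothable. Lemmas \ref{lemnor}.(II) and \ref{lemsmo}.(I) give $5\geq\lfloor\gamma/2\rfloor+2t$. Hence
\begin{equation}
\label{equttt}
t\leq2,\qquad\gamma\leq11-4t,\qquad\delta\geq9-t.
\end{equation}

We claim that every stalk $\ff_P$ is generated by two elements. If not, then $t=2$, the sheaf $\ff$ is invertible away from $P$, and the maximal ideal $\mm$ of $P$ kills $\ff_P/\oo_P$. As $\ff_P$ is integral over $\oo_P$, we get $\mm\ff_P=\mm$. So the ring $\oo_P[\ff_P]$ of $\Gamma$ over $P$ multiplies $\mm$ into $\mm\subset\ww_P$, that is, it lies in $\ww_P:\mm$. Hence
$$
g-\gamma\leq\dim(\ww_P:\mm)/\oo_P=2t+1=5.
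$$
So $\gamma\geq5$, which contradicts (\ref{equttt}). The claim implies that a general pencil $W_0\subset U$ generates $\ff$.

Now we show that no line meets $\Gamma$ in a scheme of length $4$ or more. For any pencil $W\subset U$, the exact sequence
$$
0\longrightarrow(W\oo)^\vee\longrightarrow W\otimes\ww\longrightarrow W\ww\longrightarrow0
$$
gives $\deg W\ww=2g-2+\deg W\oo$. Since $W_0\ww=\ff^3$, it follows that
$$
\len(\ff^3/W\ww)=b(W)\leq3.
$$
Let $\zeta$ be the intersection of $\Gamma$ with the line defined by $W$. The map $\ff^3\to\dd^3|_\zeta$ kills $W\ww$, so $\zeta$ imposes at most three conditions on cubics. Hence $\len(\zeta)\leq3$.

By Lemma \ref{lemsmo}.(II), applied to $(\Gamma,\dd)$, we get $\cay(\delta,\gamma)=0$. Suppose $t>0$. By (\ref{equttt}), either $\delta\geq8$ and $\gamma\leq7$, or $\delta=7$ and $\gamma\leq3$. If $\delta\geq9$, then $(\delta-2)(\delta-3)\geq42$, and so
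$$
12\cay(\delta,\gamma)\geq42(\delta^2-7\delta+12)-6\gamma(\delta^2-7\delta+13-\gamma)>0.
$$
In the remaining cases,
$$
12\cay(8,\gamma)=600-6\gamma(21-\gamma)>0,\qquad12\cay(7,\gamma)=240-6\gamma(13-\gamma)>0.
$$
Therefore $t=0$, so $\ff$ is invertible, $C=\Gamma$ and $\gamma=\delta+1$. Since
$$
12\cay(\delta,\delta+1)=\delta(\delta-2)(\delta-7)(\delta-9),
$$
we conclude that $\delta=9$ and $g=10$. Now $h^0(\oo_C(3))=18$, so $C$ lies on two independent cubics. It lies on no quadric, because $\dim U^2=10$. By degree, it is the complete intersection of these cubics.

\smallskip
\noindent\emph{Case 2: $\ff:\ff\neq\oo$.} We show that this cannot happen. Let $\Gamma$ be the partial normalization with $\oo_\Gamma=\ff:\ff$. Its dualizing sheaf is $\ff^2$, so $\Gamma$ and every curve between $\Gamma$ and $C$ satisfy the hypotheses of the theorem. By Case 1, $\Gamma$ is a complete intersection of two cubics and $\ff=\oo_\Gamma(1)$.

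Replace $\oo$ by a maximal proper subring of $\oo_\Gamma$ containing it. Then $C$ is obtained by pinching $\Gamma$ along a subscheme $\zeta$ of length $2$ \cite{FO}. So $g=11$ and $\deg\ff=10$. The integral complete intersections of two cubics through $\zeta$ form an irreducible family, whose general member is smooth. Pinching them along $\zeta$ exhibits $(C,\ff)$ as a flat limit of pairs whose curve has just a node or a cusp. By Section \ref{secsmo}, the pair $(C,\ff)$ is smoothable. Then (\ref{equb3}) and Lemma \ref{lemsmo}.(II) give $\cay(10,11)=0$, whereas $\cay(10,11)=20$.
\end{proof}

We end the section by computing the gonality of the curves just found.

\begin{exem}
\label{exeexc}
On a Gorenstein curve, let $\aaa\supset\oo$ be a sheaf with $h^0(\aaa)\geq2$. Then $\aaa^\vee=\mathcal{I}_\zeta\,\ww$, where $\zeta$ has length $\deg\aaa$ and fails to impose independent conditions on $V$. Recall also that the Hilbert function of a finite scheme increases strictly until it reaches the length.

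(a) Let $C$ be a plane curve of degree $\delta\geq4$. Then $V$ is the space of forms of degree $\delta-3$, so $C'\subset v_{\delta-3}(\pp^2)$. Every scheme of length at most $\delta-2$ imposes independent conditions on these forms. Hence $\gon(C)=\delta-1$.

(b) Let $C$ be obtained by pinching a plane curve $\Gamma$ of degree $\delta-1\geq4$ and genus $\gamma=\binom{\delta-2}{2}$ along a line section. Then $V=H^0(\ww_\Gamma(1))$ is again the space of forms of degree $\delta-3$. So $C'\subset v_{\delta-3}(\pp^2)$, and $\sigma(C)\geq\gamma$ by (\ref{equmat}). For $x\notin k$, set $\aaa=\oo_\Gamma+x\oo_\Gamma$, so that $\dim(V\cap x^{-1}V)=h^1(\aaa(-1))$. If $\aaa(-1)$ has a section, this number is at most $\gamma$. Otherwise it equals $\gamma+\delta-2-\deg\aaa$, which is at most $\gamma$ by (a). Hence $\sigma(C)=\gamma$, that is, $\gon(C)=\delta-1$.

(c) Let $C\subset\pp^3$ be a complete intersection of two cubics, so that $g=10$ and $C'\subset v_2(\pp^3)$. Corollary \ref{cornet}, applied to $\oo_C(1)$, gives $\gon(C)\leq6$. Suppose a subscheme $\zeta\subset C$ of length at most $5$ fails to impose independent conditions on quadrics. Then either $\zeta$ is collinear of length at least $4$, or its Hilbert function begins with $1,3,4,5$. In the second case, $\zeta$ lies on two conics in a plane. These share a line by B\'ezout's theorem, and this line meets $\zeta$ in length at least $4$. In both cases a line lies on the two cubics, which is impossible. Hence $\gon(C)=6$.
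\end{exem}

\section{The Gonality of Integral Curves}

We now combine the last two sections. Item (I) below restates Lemma \ref{lemscr}, and is included for comparison with (II).

\begin{teo}
\label{thmmain}
Let $C$ be an integral projective curve of genus $g\geq2$ and gonality $d$ over an algebraically closed field, and let $C'\subset\pp^{g-1}$ be its canonical model.
\begin{itemize}
\item[(I)] $C'$ lies on a $(d-1)$-fold scroll $S$, and $\deg S+2\dim S=g+d-1$.
\item[(II)] Every variety $X$ with $C'\subset X\subset\pp^{g-1}$ satisfies
$$
\deg X+2\dim X\geq g+d-1,
$$
unless, up to a projective transformation, one of the following holds:
\begin{itemize}
\item[(i)] $X=v_2(\pp^2)\subset\pp^5$, and $C$ is a plane quintic or a pinched plane quartic;
\item[(ii)] $X=v_3(\pp^2)\subset\pp^9$, and $C$ is a plane sextic or a pinched plane quintic;
\item[(iii)] $X=v_2(\pp^3)\subset\pp^9$, and $C$ is a complete intersection of two cubics.
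\end{itemize}
Each of these curves has its canonical model on such an $X$, and then $\deg X+2\dim X=g+d-2$.
\item[(III)] For all $d\geq2$ and $g\geq2(d-1)^2$, there is a rational monomial curve of genus $g$ and gonality $d$ whose canonical model lies, for each $n=1,\dots,d-1$, on an $n$-fold of degree $g+d-1-2n$.
\end{itemize}
\end{teo}

\begin{proof}
The last assertion of (II) follows from Example \ref{exeexc}. The inequality in (II) is equivalent to $\tau(X)\leq\sigma(C)$. So assume $\tau(X)>\sigma(C)$, and choose a maximal variety $X_1\supset X$ with
$$
\tau(X_1)\geq\tau(X)>\sigma(C).
$$
By Lemma \ref{lemscr}, $X_1$ is not a scroll. So it is a cone over a smooth variety $X_0$ as in Theorem \ref{thmmax}.

Since $X_1\neq\pp^{g-1}$ has dimension at least $2$, we have $g\geq4$. Hence $\tau(X_1)\geq3$ by Lemma \ref{lemlow}. Suppose $\tau(X_1)=3$. Then $X_1$ has codimension at least $3$, for otherwise it would be a cubic of minimal degree, and so a scroll. Thus $g\geq6$ and $\sigma(C)\geq3$, a contradiction. Therefore $\tau(X_1)\geq4$, and $X_0$ appears in the table of Theorem \ref{thmmax}.

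As $C'$ is nondegenerate, it projects from the vertex onto a nondegenerate curve in $X_0$. After rescaling $\ww$, the linear forms on $X_0$ thus restrict injectively into $V$. Suppose $U$ and $U'$ are nonzero spaces of sections on $X_0$ whose products are linear forms. Then they too restrict injectively, and (\ref{equmat}) applies to $\ff:=U\oo$. We go through the table.

\smallskip
\noindent(a) Let $X_0$ be $v_2(\pp^2)$, or $\pp^2\times\pp^2$, or a hyperplane section of the latter. Then $\sigma(C)\leq3$, and we may take $\dim U=\dim U'=3$. Theorem \ref{thmnet} applies with $\delta=5$, so $g=6$. Hence $X_1=v_2(\pp^2)$, and $C$ is as in (i).

\smallskip
\noindent(b) Let $X_0=X_7$, so that $\sigma(C)\leq4$. Take for $U'$ the linear forms on $\pp^3$, and for $U$ those vanishing at the base point. Corollary \ref{cornet} gives $\sigma(C)\geq5$, a contradiction.

\smallskip
\noindent(c) Let $X_0=v_2(\pp^3)$, so that $\sigma(C)\leq5$. By Theorem \ref{thmweb}, $g=10$. Hence $X_1=X_0$, and $C$ is as in (iii).

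\smallskip
\noindent(d) Let $X_0=v_3(\pp^2)$, so that $\sigma(C)\leq6$. Take for $U$ and $U'$ the linear and quadratic forms on $\pp^2$. Theorem \ref{thmnet} applies with $\delta=6$, so $g=10$. Hence $X_1=X_0$, and $C$ is as in (ii).

\smallskip
\noindent(e) Let $X_0$ be a projection of $v_2(\pp^3)$ to $\pp^8$. Then $\sigma(C)\leq3$ and $g\geq9$, against Lemma \ref{lemlow}.

\smallskip
\noindent(f) Let $X_0$ be a projection of $v_3(\pp^2)$ to $\pp^8$, so that $\sigma(C)\leq4$. Let $U$ be the space of linear forms on $\pp^2$. The linear forms on $X_0$ are the kernel of a functional $\lambda$ on $\operatorname{Sym}^3U$. The pairing $U\times\operatorname{Sym}^2U\to k$ given by $\lambda$ has rank $3$. Indeed, otherwise the center of projection lies in the span of a twisted cubic of $v_3(\pp^2)$, and hence on a secant or tangent line.

The right kernel $U'$ of this pairing has dimension $3$, and $UU'\subset V$. By Corollary \ref{cornet}, applied to $\ff$ and $\ff^\vee$, we get $h^0(\ff)=h^1(\ff)=3$. So $\deg\ff=g-1$.

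No conic vanishes on the image of $C$ in $\pp^2$, since some nonzero cubic multiple of it would lie in $\ker\lambda$. Thus $U^3\subset V$ would give $h^1(\ff)\geq6$. So there is a cubic $h$ with $\lambda(h)=1$ whose restriction is not in $V$. The sheaf $\ww+h\oo$ has $h^1=0$ and $h^0\geq g+1$. Hence $\mathcal{N}:=(\ww+h\oo)/\ww$ has length at least $2$.

Choose a basis $u_1,u_2,u_3$ of $U$ such that $W:=\langle u_1,u_2\rangle$ vanishes at a smooth point of $C$ outside the support of $\mathcal{N}$. Choose a conic $v$ with $\lambda(u_1v)=\lambda(u_2v)=0$ and $\lambda(u_3v)=1$. Multiplication by $v$ defines a surjection $\ff/W\oo\to\mathcal{N}$. So $b(W)\geq3$, and (\ref{equbas}) gives $\sigma(C)\geq5$, a contradiction.

\smallskip
Thus $X_1$ and $C$ are as in (i), (ii) or (iii), and $\sigma(C)$ equals $3$, $6$ or $5$, respectively. It remains to see that $X=X_1$. By Example \ref{exeexc}, $C'$ has degree at least $8$ in case (i), and at least $15$ in the other two. So $\tau(C')\leq3\leq\sigma(C)$, and $X\neq C'$. A nondegenerate surface in $v_2(\pp^3)$ has degree at least $12$, hence $\tau\leq4$, and cannot be $X$ either. This proves (II).

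To prove (III), let $G_1<\dots<G_{d-1}$ be intervals of integers such that $G_1$ starts at $1$, and exactly one integer separates each interval from the next. Let $G_2,\dots,G_{d-1}$ have $d-1$ elements each, and let $G:=\bigcup G_i$ have $g$ elements. Then $\max G=g+d-2$. The hypothesis on $g$ gives $\#G_1\geq d-1$ and $2(\#G_1+1)>\max G$. So $\mathbb{N}\setminus G$ is a numerical semigroup.

Let $C$ be the rational monomial curve whose only singular point has this semigroup. Its regular differentials are spanned by the $s^{-a}\,ds/s$ with $a\in G$, where $s$ is the coordinate at the singular point (cf. \cite[Thm.~4.1]{LMS}). With $t=1/s$, we may thus take $V=\langle t^a\,|\,a\in G\rangle$.

Let $x\notin k$. A fractional linear change of $x$ does not affect $\dim(V+xV)$, so we may assume that $x$ vanishes to order $r\geq1$ at $t=0$. Comparing orders at this point,
$$
\dim(V+xV)\geq g+\#\big((G+r)\setminus G\big).
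$$
If $r\leq d-1$, then $(G+r)\setminus G$ contains $1+\max G_i$ for every $i$. If $r>d-1$, it contains the translates of the $d-1$ largest elements of $G$. So $\dim(V+xV)\geq g+d-1$, with equality for $x=t$. By (\ref{equsig}), $\gon(C)=d$.

Finally, split the intervals into $n$ nonempty groups of consecutive ones, with unions $A_1,\dots,A_n$. Let $X\subset\pp^{g-1}$ be the closure of the set of points with coordinates $y_it^a$, for $1\leq i\leq n$ and $a\in A_i$, where $t,y_1,\dots,y_n\in k^*$. Then $X$ contains $C'$. It is a birational projection of the $n$-fold scroll with invariants $\max A_i-\min A_i$, from a center disjoint from that scroll. Hence
$$
\deg X=\sum_{i=1}^n(\max A_i-\min A_i)=(g+d-3)-2(n-1)=g+d-1-2n,
$$
which finishes the proof.
\end{proof}

So, apart from the curves in (i)--(iii), the gonality is given by
$$
\gon(C)=\min_{X\supset C'}\,(\deg X+2\dim X)-g+1.
$$
The exceptions disappear if the bound is stated in terms of the Clifford index. Following \cite{FGMS}, let $\cliff(C)$ be the minimum of $g+1-h^0(\ff)-h^1(\ff)$ over the sheaves with $h^0(\ff),h^1(\ff)\geq2$.

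\begin{coro}
If $g\geq4$, then every variety $X$ with $C'\subset X\subset\pp^{g-1}$ satisfies $\deg X+2\dim X\geq g+1+\cliff(C)$.
\end{coro}

\begin{proof}
By Lemma \ref{lemlow}, a sheaf computing the gonality has $h^1\geq2$, so $\cliff(C)\leq d-2$. In cases (i), (ii) and (iii), (\ref{equmat}) gives a sheaf with $(h^0,h^1)$ at least $(3,3)$, $(3,6)$ and $(4,4)$, respectively. So there $\cliff(C)\leq d-3$. Now apply Theorem \ref{thmmain}.(II).
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem{AIK} A. Altman, A. Iarrobino, S. L. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem{AK} A. Altman, S. L. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

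\bibitem{B} D. W. Babbage, \emph{A note on the quadrics through a canonical curve}, J. London Math. Soc. 14 (1939), 310--315.

\bibitem{Bd} L. B\u{a}descu, \emph{Algebraic Surfaces}, Springer, 2001.

\bibitem{BCN} E. Ballico, G. Casnati, R. Notari, \emph{Canonical curves with low apolarity}, J. Algebra 332 (2011), 229--243.

\bibitem{C1} G. Casnati, \emph{Canonical curves on surfaces of very low degree}, Proc. Amer. Math. Soc. 140 (2012), 1185--1197.

\bibitem{C2} G. Casnati, \emph{Curves of genus $g$ whose canonical model lies on a surface of degree $g+1$}, Proc. Amer. Math. Soc. 141 (2013), 437--450.

\bibitem{CH} C. Ciliberto, J. Harris, \emph{Surfaces of low degree containing a general canonical curve}, Comm. Algebra 27 (1999), 1127--1140.

\bibitem{Ei} D. Eisenbud, \emph{The Geometry of Syzygies}, Springer, 2005.

\bibitem{EH} D. Eisenbud, J. Harris, \emph{On varieties of minimal degree}, Proc. Sympos. Pure Math. 46 (1987), 3--13.

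\bibitem{ELMS} D. Eisenbud, H. Lange, G. Martens, F.-O. Schreyer, \emph{The Clifford dimension of a projective curve}, Compositio Math. 72 (1989), 173--204.

\bibitem{En} F. Enriques, \emph{Sulle curve canoniche di genere $p$ dello spazio a $p-1$ dimensioni}, Rend. Accad. Sci. Ist. Bologna 23 (1919), 80--82.

\bibitem{FGMS} L. Feital, N. Galdino, R. V. Martins, \'A. Souza, \emph{On Clifford dimension for singular curves}, arXiv:2507.13506.

\bibitem{FO} D. Ferrand, J.-P. Olivier, \emph{Homomorphismes minimaux d'anneaux}, J. Algebra 16 (1970), 461--471.

\bibitem{Fu1} T. Fujita, \emph{On polarized varieties of small $\Delta$-genera}, T\^ohoku Math. J. 34 (1982), 319--341.

\bibitem{Fu2} T. Fujita, \emph{Classification Theories of Polarized Varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge University Press, 1990.

\bibitem{Ft} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

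\bibitem{H1} R. Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969), 111--125.

\bibitem{H2} R. Hartshorne, \emph{Deformation Theory}, Springer, 2010.

\bibitem{Io} P. Ionescu, \emph{On varieties whose degree is small with respect to codimension}, Math. Ann. 271 (1985), 339--348.

\bibitem{KL} S. L. Kleiman, D. Laksov, \emph{On the existence of special divisors}, Amer. J. Math. 94 (1972), 431--436.

\bibitem{KM} S. L. Kleiman, R. V. Martins, \emph{The canonical model of a singular curve}, Geom. Dedicata 139 (2009), 139--166.

\bibitem{KM2} S. L. Kleiman, R. V. Martins, work on the gonality of integral curves, as quoted in \cite[Sec.~3]{FGMS}.

\bibitem{LMM} D. Lara, S. Marchesi, R. V. Martins, \emph{Curves with canonical models on scrolls}, Internat. J. Math. 27 (2016), 1650045.

\bibitem{LMS} D. Lara, R. V. Martins, J. M. Souza, \emph{On gonality, scrolls, and canonical models of non-Gorenstein curves}, arXiv:1803.10899.

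\bibitem{Ma} G. Martens, \emph{\"Uber den Clifford-Index algebraischer Kurven}, J. Reine Angew. Math. 336 (1982), 83--90.

\bibitem{RS} R. Rosa, K.-O. St\"ohr, \emph{Trigonal Gorenstein curves}, J. Pure Appl. Algebra 174 (2002), 187--205.

\bibitem{R} M. Rosenlicht, \emph{Equivalence relations on algebraic curves}, Ann. of Math. 56 (1952), 169--191.

\bibitem{SD} B. Saint-Donat, \emph{Sur les \'equations d\'efinissant une courbe alg\'ebrique}, C. R. Acad. Sci. Paris S\'er. A 274 (1972), 324--327 and 487--489.

\bibitem{Sp} M. Schaps, \emph{Deformations of Cohen--Macaulay schemes of codimension $2$ and non-singular deformations of space curves}, Amer. J. Math. 99 (1977), 669--685.

\bibitem{Sc} F.-O. Schreyer, \emph{Syzygies of canonical curves and special linear series}, Math. Ann. 275 (1986), 105--137.

\end{thebibliography}

\end{document}
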